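\documentclass[12pt]{amsart}
\usepackage{hyperref}
\usepackage{enumerate,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\check{\mathrm{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\iw}{\mathfrak{i}_1}
\newcommand{\Xb}{\overline{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{abstract}
We compute the integral Chow group $\CH_j(X)$ of an arbitrary anisotropic smooth projective quadric $X$, over a field of any characteristic, when $j$ is smaller than the first Witt index and than half the dimension. The group depends only on $j$, and all of its torsion is detected by Steenrod operations. On the way we prove that, for every $j$, the group $\CH_j(X)$ is generated by a linear section and by the cycles swept out by lines. As an application we find, in the first range, which cycles vanish in the graded group of the topological filtration.
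\end{abstract}
\title{The Chow groups of a quadric below its first Witt index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This text is about the torsion in the Chow groups of quadrics. Let $X$ be an anisotropic smooth projective quadric of dimension $d$. Few of its Chow groups are known in general. The group $\CH_0(X)$ is infinite cyclic \cite{Swa89,Kar90}, and in codimension at most three the torsion has order at most two \cite{Kar90,Kar91}. But already $\CH_1(X)$ may fail to be finitely generated \cite{KM90}. The main complete computation is due to Rost, and concerns Pfister quadrics \cite{Ros90,KM02}.\\

Steenrod operations are a means of showing that a torsion cycle is non-zero. Haution constructed the first Steenrod square over any field, and deduced that $\CH_1(X)$ contains an element of order two when $d\geq 3$ and the first Witt index $\iw(X)$ exceeds one \cite[\S8]{Hau}. All the operations are now available in every characteristic \cite{Pri,AE,BH}. They give lower bounds for the torsion. Our purpose is to prove upper bounds which match them.

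The main result (Theorem~\ref{th:main}) is that, over any field,
\[
\CH_j(X)\simeq \Z\oplus(\Z/2)^{\lfloor \log_2(j+1)\rfloor}\qquad\text{whenever $0\leq j<\iw(X)$ and $2j<d$}.
\]
The isomorphism is given by the degree and by Steenrod operations. The statement was known for $j=0$, and, in characteristic not two, for Pfister neighbours as a consequence of Rost's computation. Here nothing is assumed on the structure of the quadratic form. For instance the result applies, with $j<2^n$, to the product of an $n$-fold Pfister form by any form of dimension at least three, provided that this product is anisotropic. We do not compute $\CH_j(X)$ for $j\geq\iw(X)$, and the example of \cite{KM90} shows that no answer of this kind exists for $j=\iw(X)$.

In the same range we determine the kernel of the epimorphism
\[
\varphi\colon \CH_j(X)\to \gr_jK_0(X)
\]
onto the graded group of the topological filtration (Corollary~\ref{cor:K}). It was observed in \cite[\S8]{Hau} that on a Rost motive the first Steenrod square suffices to recognise this kernel among the torsion cycles. This turns out to be a general fact.\\

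Part of the argument is valid for all $j$. We prove that $\CH_j(X)$ is always generated by the class of a linear section and by the cycles swept out by lines (Corollary~\ref{cor:ruled}). When $j+1$ is a power of two and $0<j<d$, one Steenrod operation decides whether a class is swept out by lines. In particular a one-cycle is a sum of norms of lines exactly when the invariant used in \cite{Hau} vanishes on it. In characteristic not two we give a closed formula for the coefficient of the linear section (Theorem~\ref{th:formula}), and extend the main result to motivic summands.\\

We proceed by studying the largest quotient $\CC_j(X)$ of $\CH_j(X)$ in which the class of a variety mapping to $X$ does not depend on the map. A pencil of hyperplane sections shows that this group is cyclic. Relations in it come from the linear spaces joining two conjugate isotropic subspaces. Finally, below the first Witt index, $\CH_j(X)$ is the direct sum of the groups $\CC_0(X),\dots,\CC_j(X)$. The upper bounds use only elementary intersection theory. In particular we obtain a proof of Rost's computation which works in every characteristic.\\

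{\bf Sources of the arguments.} The group $\CC_j(X)$ is a motivic homology group of the \v{C}ech simplicial scheme used by Voevodsky \cite{Voe}, and the same cokernel construction appears in the work of Rost on norm varieties \cite{Ros02}. Lemma~\ref{lemm:zero} is known (see \cite{Swa89,Kar90}, and \cite{Tot} for singular quadrics), and its proof is Springer's. The invariants $\eta_j$ below are those of Rost's degree formula \cite{Mer}, and the proof of Proposition~\ref{prop:eta} follows \cite[\S8]{Hau}, where $j=1$. The use of the symmetric square to divide a characteristic number by two, in the last section, also goes back to Rost.

\section{Basic facts}
\subsection{Varieties} We work over a field $F$ of arbitrary characteristic. A \emph{variety} is a quasi-projective scheme over $F$. The residue field at a point $x$ is $\kappa(x)$. We write $\CH$ for the Chow group, $\Ch=\Z/2\otimes\CH$, and $\Xb$ for the extension of a variety $X$ to an algebraic closure. The projections of a product are $p_1,p_2$. If $E$ is a vector bundle, then $\PP(E)$ is the bundle of lines in $E$, and $s(E)=c(E)^{-1}$ is the total Segre class \cite[\S3]{Ful}.

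\subsection{Quadrics}\label{sect:quadrics} Let $q\neq0$ be a quadratic form on a vector space $V$ of dimension $d+2\geq2$. Its \emph{quadric} is the hypersurface $X\subset\PP(V)$ defined by $q$. We do not assume that $X$ is smooth unless we say so. If $X$ is anisotropic, then it is integral, and its closed points have even degree by Springer's theorem. If moreover $d>0$, then $F$ is infinite.

Let $h$ be the hyperplane class. The degree of $x\in\CH_j(X)$ is $\deg x=\deg(h^j\cdot x)$. We denote by
\[
e_j=h^{d-j}\cdot[X]\in\CH_j(X)
\]
the class of a linear section, and set $e_j=0$ for $j>d$. Let $P$ be an integral projective variety of dimension $j+1$, and $g\colon P\to\PP(V)$ a morphism whose image is not contained in $X$. By the projection formula \cite[Proposition~2.3]{Ful}, we have in $\CH_j(X)$
\begin{equation}
\label{eq:gysin}
g_*[g^{-1}X]=\deg(g^*h^{j+1})\cdot e_j.
\end{equation}

\subsection{The first Witt index} \cite[\S25]{EKM} Let $X$ be an anisotropic smooth quadric. The integer $\iw(X)$ is the smallest Witt index of $q_K$, where $K$ runs over the field extensions of $F$ such that $X(K)\neq\varnothing$. For such a field $K$,
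\begin{equation}
\label{eq:split}
\deg\colon\CH_s(X_K)\to\Z\ \text{ is bijective when $0\leq s<\iw(X)$ and $2s<d$}.
\end{equation}
Indeed, applying \cite[Proposition~70.1]{EKM} $s$ times, we identify $\CH_s(X_K)$ with the group of zero-cycles on an isotropic smooth quadric of positive dimension, which is infinite cyclic. Moreover $X_K$ contains a linear subspace of dimension $s$.

\subsection{Steenrod operations} For a smooth projective variety $Y$ there are homological Steenrod operations $\Sq_i\colon\Ch_j(Y)\to\Ch_{j-i}(Y)$, with sum $\Sq$. They commute with push-forwards. The operation $c(T_Y)\cdot\Sq$ is a ring endomorphism of $\Ch(Y)$ which sends a divisor class $x$ to $x+x^2$. See \cite{Bro} or \cite[Chapter~XI]{EKM} in characteristic not two, and \cite{Pri} in characteristic two. For a smooth quadric $X$ we have $c(T_X)=(1+h)^{d+2}$ modulo two, whence
\begin{equation}
\label{eq:sqe}
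\Sq(e_j)=(1+h)^{-j-2}\cdot e_j.
\end{equation}

If all closed points of $Y$ have even degree, then half the degree induces a homomorphism $\deg/2\colon\Ch_0(Y)\to\Z/2$. We put
\[
\eta_j=(\deg/2)\circ\Sq_j\colon\CH_j(Y)\to\Z/2.
\]

\subsection{The groups $\CC_j$} For a projective variety $Y$, we set
\[
\CC_j(Y)=\operatorname{coker}\big(p_{1*}-p_{2*}\colon\CH_j(Y\times Y)\to\CH_j(Y)\big).
\]
We use the same notation for a cycle class and for its image in this group. If $Z$ is projective and $f,g\colon Z\to Y$ are two morphisms, then $f_*-g_*=(p_{1*}-p_{2*})\circ(f,g)_*$, so that
\begin{equation}
\label{eq:twomaps}
f_*=g_*\colon\CH_j(Z)\to\CC_j(Y).
\end{equation}
The groups $\CC_j$ are covariant for morphisms of projective varieties. For a finite extension $L/F$ we have maps $\CC_j(Y)\to\CC_j(Y_L)\to\CC_j(Y)$ whose composite is multiplication by $[L:F]$. Here $Y_L$ is viewed as a variety over $L$.

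Let $K/F$ be a finitely generated extension of transcendence degree $j$ such that $Y(K)\neq\varnothing$. There is an integral projective variety $Z$ with function field $K$, and a morphism $f\colon Z\to Y$. We define
\[
[K]=f_*[Z]\in\CC_j(Y).
\]
This does not depend on the choices, by \eqref{eq:twomaps} and because two models of $K$ are dominated by a third.

\begin{lemma}
\label{lemm:compress}
Let $K$ be as above, and $F\subset K_0\subset K$ a subfield such that $Y(K_0)\neq\varnothing$. Then $[K]=[K:K_0]\cdot[K_0]$ if $K/K_0$ is finite, and $[K]=0$ otherwise.
\end{lemma}
\begin{proof}
Choose $Z$ and $f$ so that $f$ factors through a projective model of $K_0$.
\end{proof}

In particular, when $j>0$, the group $\CC_j(Y)$ vanishes if $Y$ has a rational point. It follows that it is killed by two if $Y$ is a quadric.

\section{Pencils of hyperplane sections}
In this section the quadrics may be singular. This is needed for the induction, since in characteristic two a smooth anisotropic quadric can have singular hyperplane sections.

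\begin{lemma}
\label{lemm:zero}
If $X$ is an anisotropic quadric, then $\CH_0(X)$ is generated by $e_0$.
\end{lemma}
\begin{proof}
Let $x$ be a closed point of $X$. By induction, it suffices to show that modulo $e_0$ the class of $x$ is a combination of points of smaller degree. As $\kappa(x)\neq F$, we can write $\kappa(x)=L(\theta)$ with $F\subset L$ and $n=[\kappa(x):L]\geq2$. Express the coordinates of $x$ as polynomials in $\theta$ of degree at most $n-1$ over $L$, and remove their common factor. We obtain a morphism $g\colon\PP^1_L\to\PP(V)$ and a closed point $\xi\in\PP^1_L$ of degree $n$ over $L$ such that $g_*[\xi]=[x]$. The line bundle $g^*\Oc(1)$ has degree at most $n-1$ over $L$.

If $g$ factors through $X$, then $[x]=n\cdot g_*[\infty]$, and we are done. Otherwise $[g^{-1}X]$ is the sum of $[\xi]$ and of an effective cycle of degree at most $n-2$ over $L$. We conclude using \eqref{eq:gysin}.
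\end{proof}

\begin{theorem}
\label{th:cyclic}
If $X$ is an anisotropic quadric, then $\CC_j(X)$ is generated by $e_j$, for every $j\geq0$.
\end{theorem}
\begin{proof}
We proceed by induction on $d$, for all base fields at once. The case $j=0$ is Lemma~\ref{lemm:zero}, and the case $j\geq d$ is clear since $X$ is integral. Assume that $0<j<d$.

Choose two independent linear forms $\lambda,\mu$ on $V$, and consider the Cartier divisor
\[
W=\{(x,[s:t])\mid s\lambda(x)+t\mu(x)=0\}\subset X\times\PP^1,
\]
with its projection $f\colon W\to X$. Every point of $X$ lifts to a point of $W$ with the same residue field. Hence $f_*$ is surjective on Chow groups, and it suffices to prove that $f_*(z)\in\Z\cdot e_j\subset\CC_j(X)$ for every $z\in\CH_j(W)$.

The generic fibre $X'$ of $W\to\PP^1$ is an anisotropic quadric of dimension $d-1$ over $F(\PP^1)$. By induction, the restriction of $z$ to $\CH_{j-1}(X')$ can be written
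\[
n\cdot h^{d-j}\cdot[X']+(p_{1*}-p_{2*})(w'),\qquad n\in\Z,\quad w'\in\CH_{j-1}(X'\times_{F(\PP^1)}X').
\]
Lift $w'$ to $w\in\CH_j(W\times_{\PP^1}W)$. By the localization sequence, the class
\[
z-n\cdot h^{d-j}\cdot[W]-(p_{1*}-p_{2*})(w)
\]
is a sum of classes supported on closed fibres of $W\to\PP^1$. The class $f_*(h^{d-j}\cdot[W])$ is a multiple of $e_j$, and $f_*(p_{1*}-p_{2*})(w)$ vanishes in $\CC_j(X)$ by \eqref{eq:twomaps}.

It remains to treat the fibre $W_y$ over a closed point $y$, with residue field $L$. The push-forward factors as
\[
\CC_j(W_y)\to\CC_j(X_L)\to\CC_j(X).
\]
If $X_L$ is isotropic, the middle group is zero. Otherwise $W_y$ is an anisotropic quadric of dimension $d-1$ over $L$. By induction $\CC_j(W_y)$ is generated by the class of a linear section, whose image in $\CC_j(X)$ is $[L:F]\cdot e_j$.
\end{proof}

\section{Cycles swept out by lines}
From now on $X$ is an anisotropic smooth quadric of dimension $d\geq1$. By Theorem~\ref{th:cyclic}, the group $\CC_0(X)$ is infinite cyclic, and $\CC_j(X)$ has at most two elements when $j>0$.

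\begin{proposition}
\label{prop:eta}
Assume that $0<j\leq d$ and that $j+1$ is a power of two. Then $\eta_j$ induces an isomorphism $\CC_j(X)\to\Z/2$.
\end{proposition}
\begin{proof}
The closed points of $X\times X$ have even degree, and $\Sq_j$ commutes with push-forwards. Hence $\eta_j\circ p_{1*}=\eta_j=\eta_j\circ p_{2*}$ on $\CH_j(X\times X)$, and $\eta_j$ descends to $\CC_j(X)$. By \eqref{eq:sqe},
\begin{equation}
\label{eq:binom}
\eta_j(e_j)=\binom{-j-2}{j}=\binom{2j+1}{j}\mod 2.
\end{equation}
This number is odd if and only if $j$ and $j+1$ have no binary digit $1$ in common, that is, if and only if $j+1$ is a power of two.
\end{proof}

We now give a geometric description of $\CC_j(X)$. Let $G$ be the variety of lines contained in $X$, let $p\colon\Lambda\to G$ be the tautological $\PP^1$-bundle, and $u\colon\Lambda\to X$ the natural morphism. We say that a class is \emph{swept out by lines} if it belongs to the image of
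\[
u_*\circ p^*\colon\CH_{j-1}(G)\to\CH_j(X).
\]

\begin{proposition}
\label{prop:lines}
For $j<d$, the following sequence is exact:
\[
\CH_{j-1}(G)\xrightarrow{u_*\circ p^*}\CH_j(X)\to\CC_j(X)\to0.
\]
\end{proposition}
\begin{proof}
Let $T\subset X\times X$ be the variety of pairs of orthogonal points, and $U$ its complement. The fibre of $p_1\colon U\to X$ over a point $x$ is the complement of a tangent hyperplane section in $X_{\kappa(x)}$. By projection from $x$, it is an affine space of dimension $d$. Using the localization sequence and noetherian induction on the base, we see that $\CH_j(U)=0$. Thus $\CH_j(T)\to\CH_j(X\times X)$ is surjective.

Two distinct orthogonal points of $X$ span a line contained in $X$. So every point of $T$ outside the diagonal lifts to a point of $\Lambda\times_G\Lambda$ with the same residue field. Since $p_{1*}-p_{2*}$ kills the cycles on the diagonal, its image is that of $\CH_j(\Lambda\times_G\Lambda)$.

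Let $\nu\colon\Lambda\times_G\Lambda\to G$ be the projection, and $h_1,h_2$ the two hyperplane classes. By the projective bundle theorem, the elements of $\CH_j(\Lambda\times_G\Lambda)$ are the sums
\[
h_1h_2\cdot\nu^*z_0+h_1\cdot\nu^*z_1+h_2\cdot\nu^*z_2+\nu^*z_3,
\]
with $z_0\in\CH_j(G)$, $z_1,z_2\in\CH_{j-1}(G)$ and $z_3\in\CH_{j-2}(G)$. The two images of such a sum in $\CH_j(X)$ are $u_*(h\cdot p^*z_0+p^*z_2)$ and $u_*(h\cdot p^*z_0+p^*z_1)$. Their difference is $u_*p^*(z_2-z_1)$.
\end{proof}

Combining Theorem~\ref{th:cyclic} with Propositions~\ref{prop:eta} and \ref{prop:lines}, we obtain
\begin{corollary}
\label{cor:ruled}
For every $j$, the group $\CH_j(X)$ is generated by $e_j$ and by the classes swept out by lines. If $0<j<d$ and $j+1$ is a power of two, we have an exact sequence
\[
\CH_{j-1}(G)\xrightarrow{u_*\circ p^*}\CH_j(X)\xrightarrow{\eta_j}\Z/2\to0.
\]
\end{corollary}

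For $j=1$, the image of the first map is generated by the norms of the lines defined over finite extensions of $F$.

\section{Double covers and secant spaces}
The purpose of this section is to produce relations in $\CC_j(X)$.

\begin{proposition}
\label{prop:secant}
Let $B$ be an integral projective variety of dimension $m$, and $\pi\colon Z\to B$ a finite flat morphism of degree two. Let $N\subset V\otimes\Oc_Z$ be a totally isotropic subbundle of rank $r\geq1$. Put $E=(\pi_*N^\vee)^\vee$ and $j=m+2r-2$, and assume that $j>0$.
\begin{enumerate}[a)]
\item \label{item:one} If $r=1$, and $f\colon Z\to X$ is the morphism defined by $N$, then in $\CC_j(X)$
\[
\deg s_m(E)\cdot e_j=f_*[Z].
\]
\item \label{item:two} If $r\geq2$, then $\deg s_m(E)\cdot e_j=0$ in $\CC_j(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Recall that $\CC_j(X)$ is killed by two.

\emph{(First step)} Assume that $X$ has a point over $F(B)$. Then some projective birational modification of $B$ maps to $X$, hence has only closed points of even degree. Computing on this modification, we see that $\deg s_m(E)$ is even. When $r=1$, we also have $f_*[Z]=2[F(B)]=0$ by Lemma~\ref{lemm:compress}. So we may assume from now on that $X$ is anisotropic over $F(B)$.

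\emph{(Second step)} The map $V^\vee\otimes\Oc_Z\to N^\vee$ induces $V^\vee\otimes\Oc_B\to\pi_*N^\vee$. Let
\[
\iota\colon E\to V\otimes\Oc_B
\]
be its dual. Let $b$ be a point of $B$ such that $X$ is anisotropic over $\kappa=\kappa(b)$, and write the fibre of $\pi$ over $b$ as $\Spec(R)$. The two-dimensional $\kappa$-algebra $R$ has no homomorphism to $\kappa$, so it is a field. Write $R=\kappa\oplus\kappa\theta$ with $\theta^2=\alpha\theta+\gamma$. The coefficient of $\theta$ is a generator of the $R$-module $\Hom_\kappa(R,\kappa)$. It identifies the fibre $E_b=N_b\otimes_R\Hom_\kappa(R,\kappa)$ with $N_b\subset V_R$, in such a way that
\[
\iota_b(v_0+\theta v_1)=v_1\qquad(v_0,v_1\in V_\kappa).
\]
The kernel of $\iota_b$ consists of isotropic vectors of $V_\kappa$. Therefore $\iota_b$ is injective.

Let $\langle-,-\rangle$ be the polar form of $q$. For $v=v_0+\theta v_1\in N_b$, the relation $q(v)=0$ reads $q(v_0)=-\gamma q(v_1)$ and $\langle v_0,v_1\rangle=-\alpha q(v_1)$. For $\lambda=s+t\theta\in R$ we have $\iota_b(\lambda v)=tv_0+(s+\alpha t)v_1$. We deduce the polynomial identity
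\begin{equation}
\label{eq:norm}
q(\iota_b(\lambda v))=n(\lambda)\cdot q(\iota_b(v)),
\end{equation}
where $n(\lambda)=s^2+\alpha st-\gamma t^2$ is the norm form of $R/\kappa$.

\emph{(Third step)} The variety $\PP(E)$ is integral of dimension $j+1$, and $\iota$ defines a rational map $\PP(E)\dashrightarrow\PP(V)$. Let $P\to\PP(E)$ be the blow-up of its base scheme, and $g\colon P\to\PP(V)$ the resulting morphism. By the second step, $X$ is isotropic over the residue field of every point of the base scheme. So the closed points of the exceptional divisor have even degree. As $g^*h$ is the difference of $c_1(\Oc_{\PP(E)}(1))$ and of the exceptional divisor, we have
\[
\deg(g^*h^{j+1})=\deg c_1(\Oc_{\PP(E)}(1))^{j+1}=\deg s_m(E)\mod 2.
\]
By \eqref{eq:gysin}, it follows that $g_*[g^{-1}X]=\deg s_m(E)\cdot e_j$ in $\CC_j(X)$.

Let $D$ be an irreducible component of $g^{-1}X$ which does not dominate $B$, and $b\in B$ the image of its generic point. We claim that $X$ is isotropic over $\kappa(b)$. If not, then $\iota_b$ is injective, and $P=\PP(E)$ over a neighbourhood of $b$. For dimensional reasons $D$ then contains the whole fibre $\PP(E_b)$, so that $q$ vanishes on $\iota_b(E_b)\neq0$. This is a contradiction. Since $\kappa(b)$ has transcendence degree smaller than $m\leq j$, Lemma~\ref{lemm:compress} shows that $g_*[D]=0$ in $\CC_j(X)$.

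Now let $b$ be the generic point of $B$. The fibre of $g^{-1}X$ over $b$ is the quadric of the anisotropic form $q\circ\iota_b$. It is integral. Denoting by $K$ its function field, we have proved that
\[
\deg s_m(E)\cdot e_j=[K].
\]

\emph{(Fourth step)} If $r=1$, the form $q\circ\iota_b$ is similar to $n$ by \eqref{eq:norm}. Hence $K\simeq R$. As $Z$ is integral with function field $R$, this gives \eqref{item:one}.

Assume that $r\geq2$, and choose a basis of $N_b$ over $R$. The generic point of the quadric of $q\circ\iota_b$ is represented by a vector $v=(\lambda_1,\dots,\lambda_r)$ with $\lambda_i\in R\otimes_\kappa K$. The form $q\circ\iota_b$ is anisotropic of dimension $2r>2$, so it is not proportional to the norm of the first coordinate. Thus $n(\lambda_1)\neq0$, and $\lambda_1$ is invertible. By \eqref{eq:norm}, the vector $\lambda_1^{-1}v$ is again a zero of $q\circ\iota_b$. It lies on a hypersurface in the $(2r-2)$-dimensional affine space of vectors with first coordinate $1$. So its coordinates generate over $\kappa$ a subfield $K_0\subset K$ of transcendence degree at most $2r-3$, while $K$ has transcendence degree $2r-2$ over $\kappa$. As $X(K_0)\neq\varnothing$, we have $[K]=0$ by Lemma~\ref{lemm:compress}.
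\end{proof}

\begin{proposition}
\label{prop:vanish}
Let $j+1=2^a(2c+1)$ with $a\geq0$ and $c\geq1$. If $\iw(X)\geq2^a(c+1)$, then $\CC_j(X)=0$. In particular $\CC_j(X)=0$ when $0\leq j<\iw(X)$ and $j+1$ is not a power of two.
\end{proposition}
\begin{proof}
We may assume that $j\leq d$. Let
\[
m=2^a-1\quad\text{ and }\quad r=2^ac+1.
\]
Then $r\geq2$, $j=m+2r-2$ and $m+r\leq\iw(X)$. By Theorem~\ref{th:cyclic} and Proposition~\ref{prop:secant}, \eqref{item:two}, it suffices to construct $B,Z,N$ with $\deg s_m(E)$ odd.

Let $Y\subset X$ be a linear section of dimension $m$. Projection from a rational point of its linear span is a finite flat morphism $Y\to\PP^m$ of degree two. The direct image of $\Oc_Y$ is $\Oc\oplus\Oc(-1)$. Let $\Gamma$ be the variety of totally isotropic subspaces of dimension $m+r$ in $V$. Since $X$ is isotropic over $F(Y)$ and $m+r\leq\iw(X)$, there is a rational map $Y\dashrightarrow\Gamma$. Its graph gives a rational map from $\PP^m$ to the Hilbert scheme of subschemes of length two of $Y\times\Gamma$. Let $B$ be the closure of the graph of the latter map, and $\pi\colon Z\to B$ the pull-back of the universal family. Then $\beta\colon B\to\PP^m$ is birational, there is a morphism $Z\to Y\times_{\PP^m}B$ which is an isomorphism over the generic point of $B$, and $V\otimes\Oc_Z$ has a totally isotropic subbundle $N_0$ of rank $m+r$.

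Let $\delta$ be the first Chern class of the line bundle $\pi_*\Oc_Z/\Oc_B$. We claim that $\deg\delta^m$ is odd. The morphism $Z\to Y\times_{\PP^m}B$ corresponds to a morphism of $\Oc_B$-algebras of rank two, which induces a non-zero map $\beta^*\Oc(-1)\to\pi_*\Oc_Z/\Oc_B$. Let $C\subset B$ be its divisor of zeros. At a point $b$ of $C$, the morphism between the fibres of the two algebras has image $\kappa(b)$. Hence $Y$ has a point over $\kappa(b)$, and the closed points of $C$ have even degree. As $\delta=C-\beta^*c_1(\Oc(1))$, the claim follows.

Choose an ample line bundle $A$ on $B$ such that $N_0\otimes\pi^*A^{\otimes2}$ is generated by its global sections. Since $F$ is infinite, a globally generated bundle of rank greater than $m=\dim Z$ has a nowhere vanishing section. Using this $r$ times, we obtain a subbundle
\[
N=(\pi^*A^{\otimes-2})^{\oplus r}\subset N_0.
\]
Then $E^\vee=(\pi_*\Oc_Z\otimes A^{\otimes2})^{\oplus r}$, so that $s(E)=(1+\delta)^{-r}$ modulo two. Therefore
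\[
\deg s_m(E)=\binom{m+r-1}{m}=\binom{2^ac+2^a-1}{2^a-1}=1\mod 2.\qedhere
\]
\end{proof}

\begin{remark}
Some hypothesis on $X$ is necessary. If $\iw(X)=1$, then a correspondence from $X$ to itself and its transpose have the same multiplicity modulo two \cite[\S75]{EKM}. This means that $\CC_d(X)=\Z/2$, whatever the value of $d$.
\end{remark}

\section{Chow groups below the first Witt index}
\begin{proposition}
\label{prop:decomp}
Assume that $0\leq j<\iw(X)$ and $2j<d$. Then the map
\[
\CH_j(X)\to\bigoplus_{i=0}^j\CC_i(X),\qquad x\mapsto(h^{j-i}\cdot x)_i
\]
is an isomorphism.
\end{proposition}
\begin{proof}
Let $\Phi_i\subset\CH_j(X)$ be the subgroup generated by the groups $p_{2*}\CH_j(B\times X)$, where $B$ runs over the integral projective varieties of dimension at most $i$ admitting a morphism to $X$. We have $\Phi_{-1}=0$, and $\Phi_j=\CH_j(X)$ as one sees using graphs. Fix $i$ with $0\leq i\leq j$, and let $\beta_i\colon\CH_j(X)\to\CC_i(X)$ be multiplication by $h^{j-i}$. It suffices to prove that $\beta_i$ vanishes on $\Phi_{i-1}$ and induces an isomorphism $\Phi_i/\Phi_{i-1}\to\CC_i(X)$.

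Let $B$ be as above, $g\colon B\to X$ a morphism, and $z\in\CH_j(B\times X)$. Write $h_2=p_2^*h$. Applying \eqref{eq:twomaps} to $p_2$ and $g\circ p_1$, we get
\[
\beta_i(p_{2*}z)=p_{2*}(h_2^{j-i}\cdot z)=g_*p_{1*}(h_2^{j-i}\cdot z).
\]
This is zero if $\dim B<i$. If $\dim B=i$, let $n(z)$ be the degree of the restriction of $z$ to $\CH_{j-i}(X_{F(B)})$. Then $p_{1*}(h_2^{j-i}\cdot z)=n(z)\cdot[B]$, so that
\begin{equation}
\label{eq:beta}
\beta_i(p_{2*}z)=n(z)\cdot g_*[B].
\end{equation}
By \eqref{eq:split} and the localization sequence, there is a class $z$ with $n(z)=1$, and $p_{2*}z\in\Phi_{i-1}$ when $n(z)=0$. Hence there is a unique element $\gamma(B)\in\Phi_i/\Phi_{i-1}$ such that $p_{2*}z=n(z)\cdot\gamma(B)$ for all $z$. The elements $\gamma(B)$ generate $\Phi_i/\Phi_{i-1}$, and do not depend on $g$.

Using \eqref{eq:split} for $K=F(X)$, choose $\rho\in\CH_{d+j-i}(X\times X)$ such that $p_{1*}(h_2^{j-i}\cdot\rho)=[X]$. As $X$ is smooth, we can pull $\rho$ back along $g\times\id$ \cite[\S8.1]{Ful}. We obtain a class $z\in\CH_j(B\times X)$ with $n(z)=1$ and $p_{2*}z=\rho_*(g_*[B])$. Thus for every $B$ of dimension $i$ and every $g\colon B\to X$,
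\[
\rho_*(g_*[B])=\gamma(B)\in\Phi_i/\Phi_{i-1}.
\]
It follows that $\rho_*$ induces a surjection $\CH_i(X)\to\Phi_i/\Phi_{i-1}$. Taking for $B$ a subvariety of $X\times X$, and for $g$ each of the two projections, we see that this surjection factors through $\CC_i(X)$. By \eqref{eq:beta}, its composite with $\beta_i$ is the identity of $\CC_i(X)$. So both maps are bijective.
\end{proof}

We can now prove the main result.
\begin{theorem}
\label{th:main}
Let $X$ be an anisotropic smooth projective quadric of dimension $d$ over an arbitrary field. Assume that $0\leq j<\iw(X)$ and $2j<d$, and let $n=\lfloor\log_2(j+1)\rfloor$. Then the map
\[
\CH_j(X)\to\Z\oplus(\Z/2)^n,\qquad x\mapsto\Big(\frac{\deg x}{2},\ \big(\eta_{2^k-1}(h^{j+1-2^k}\cdot x)\big)_{1\leq k\leq n}\Big)
\]
is an isomorphism.
\end{theorem}
\begin{proof}
We use Proposition~\ref{prop:decomp}. Half the degree is an isomorphism $\CC_0(X)\to\Z$ by Lemma~\ref{lemm:zero}. Let $0<i\leq j$. If $i+1$ is a power of two, then $\eta_i\colon\CC_i(X)\to\Z/2$ is an isomorphism by Proposition~\ref{prop:eta}. Otherwise $\CC_i(X)=0$ by Proposition~\ref{prop:vanish}.
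\end{proof}

\begin{example}
Assume that $q$ is the product of an $n$-fold quadratic Pfister form by a bilinear form of dimension at least three. Its Witt index over any field is divisible by $2^n$. Therefore the theorem computes $\CH_j(X)$ for all $j<2^n$.
\end{example}

\begin{example}
Assume that $q$ is an $(n+1)$-fold Pfister form, with $n\geq1$. Then $\iw(X)=2^n$, and the motive of $X$ is the sum of the shifts $R(i)$, $0\leq i<2^n$, of the Rost motive $R$, which has dimension $2^n-1$. For $j<2^n-1$ we have $\CH_j(X)=\bigoplus_{i\leq j}\CH_i(R)$. Hence, for $0<j<2^n-1$, the group $\CH_j(R)$ is $\Z/2$ if $j+1$ is a power of two, and zero otherwise. This is the computation of \cite{Ros90,KM02}, here with no restriction on the characteristic.
\end{example}

We now turn to the topological filtration. Let $K_0(X)_{(j)}\subset K_0(X)$ be the subgroup generated by the coherent sheaves supported in dimension at most $j$, and $\varphi\colon\CH_j(X)\to\gr_jK_0(X)$ the natural epimorphism onto the associated graded group.

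\begin{corollary}
\label{cor:K}
Assume that $0<j<\iw(X)$ and $2j<d$. Then $\gr_jK_0(X)\simeq\Z\oplus\Z/2$. A class $x\in\CH_j(X)$ lies in the kernel of $\varphi$ if and only if it is torsion and $\eta_1(h^{j-1}\cdot x)=0$. This kernel is isomorphic to $(\Z/2)^{\lfloor\log_2(j+1)\rfloor-1}$.
\end{corollary}
\begin{proof}
The group $K_0(X)$ is torsion-free \cite{Swa85}, so it embeds into $K_0(\Xb)$ by a transfer argument. The push-forward $K_0(\Xb)_{(j)}\to K_0(\overline{\PP(V)})$ is injective by \eqref{eq:split}. We may therefore view $K_0(X)_{(j)}$ as a subgroup of $K_0(\PP(V))$. The latter has as a basis the classes $l_i$ of the linear subspaces of dimension $i$.

Let $i\leq j$. The group $K_0(X)_{(i)}$ contains $2l_i$, since $X$ contains a linear subspace of dimension $i$ over a quadratic extension. It contains the class $2l_i-l_{i-1}$ of a linear section (with $l_{-1}=0$). The coefficient of $l_i$ in any of its elements is even, being the degree of a cycle on $X$. By induction on $i$, a basis of $K_0(X)_{(i)}$ is thus $2l_i,l_{i-1},\dots,l_0$.

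It follows that $\gr_jK_0(X)\simeq\Z\oplus\Z/2$, with generators $2l_j$ and $l_{j-1}$, and that multiplication by $h^{j-1}$ is an isomorphism $\gr_jK_0(X)\to\gr_1K_0(X)$. By Theorem~\ref{th:main}, the map $\CH_1(X)\to\gr_1K_0(X)$ is a surjection between isomorphic finitely generated groups, hence is bijective. So the kernel of $\varphi$ is that of $h^{j-1}\colon\CH_j(X)\to\CH_1(X)$. We conclude using Theorem~\ref{th:main} again.
\end{proof}

\section{The coefficient of the linear section}
In this section the characteristic of $F$ is not two. For $0<j\leq d$ and $x\in\CH_j(X)$, we set
\[
\sigma_j(x)=\sum_{i=0}^j\binom{j+1}{i+1}\cdot(\deg/2)\big(h^{j-i}\cdot\Sq_i(x)\big)\in\Z/2.
\]
Thus $\sigma_j(x)$ is the image under $\deg/2$ of the zero-dimensional component of $(1+h)^{j+1}\cdot\Sq(x)$. We have $\sigma_j(e_j)=1$ by \eqref{eq:sqe}, and $\sigma_j=\eta_j$ when $j+1$ is a power of two.

\begin{theorem}
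\label{th:formula}
For every $x\in\CH_j(X)$, we have $x=\sigma_j(x)\cdot e_j$ in $\CC_j(X)$.
\end{theorem}
\begin{proof}
A perfect closure of $F$ is a union of extensions of odd degree. These preserve the anisotropy of $X$ and the value of $\sigma_j$, and induce injections on $\CC_j$. So we may assume that $F$ is perfect. By Gabber's theorem \cite[Theorem~2.1]{IT}, every integral projective variety is then the image of a smooth projective variety under a generically finite morphism of odd degree. We may therefore assume that $x=f_*[Y]$, with $Y$ smooth projective of pure dimension $j$ and $f\colon Y\to X$ a morphism.

Let $Z$ be the blow-up of the diagonal in $Y\times Y$, with exceptional divisor $D$ and projections $p_1,p_2\colon Z\to Y$. Let $\pi\colon Z\to Y^{[2]}$ be the double cover of the Hilbert square of $Y$. Put $L_i=(f\circ p_i)^*\Oc(1)$, $E=(\pi_*L_1)^\vee$ and $\delta=-c_1(\pi_*\Oc_Z)$. We have $\pi^*\delta=D$, and an exact sequence
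\[
0\to L_2(-D)\to\pi^*E^\vee\to L_1\to0.
\]
Moreover $p_{1*}(D^{j+i})=\pm s_i(T_Y)$ for $i\geq0$, because $D=\PP(T_Y)$.

Write $\delta^j\cdot[Y^{[2]}]$ as a combination of integral subvarieties $B$ of dimension $j$. Apply Proposition~\ref{prop:secant}, \eqref{item:one} to each cover $\pi^{-1}B\to B$ and to the morphism $f\circ p_1$. Summing up, we obtain in $\CC_j(X)$
\[
\deg\big(\delta^j\cdot s_j(E)\big)\cdot e_j=f_*p_{1*}(D^j)=x.
\]
It remains to compute the coefficient. On $D$, the classes $c_1(L_1)$ and $c_1(L_2)$ both restrict to the pull-back of $h$. Hence
\begin{align*}
2\deg\big(\delta^j\cdot s_j(E)\big)&=\deg\Big(D^j\cdot\sum_{k=0}^jc_1(L_1)^{j-k}\big(c_1(L_2)-D\big)^k\Big)\\
&=\sum_{i=0}^j\pm\binom{j+1}{i+1}\deg\big(f^*h^{j-i}\cdot s_i(T_Y)\big).
\end{align*}
Each degree in the last sum is even, so the signs do not matter modulo four. We conclude since $\Sq_i(x)=f_*s_i(T_Y)$ modulo two.
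\end{proof}

In view of Proposition~\ref{prop:lines}, this gives the following alternative for $0<j<d$. Either every class in $\CH_j(X)$ is swept out by lines, or the classes swept out by lines form the kernel of $\sigma_j$.\\

Finally we consider motivic summands. A \emph{projector of multiplicity one} is an idempotent correspondence $\rho\in\CH_d(X\times X)$ such that $p_{1*}\rho=[X]$. For $j=1$, it was shown in \cite[\S8]{Hau} that the hypothesis of the next statement forces $\CH_1(X)$ to have torsion.

\begin{corollary}
Assume that $0<2j<d$. Let $\rho$ be a projector of multiplicity one such that $\rho_*\CH_i(\Xb)=0$ for $0<i\leq j$. Then
\[
\rho_*\CH_j(X)\simeq\left\{\begin{array}{rl}
\Z/2&\mbox{ if $j+1$ is a power of two},\\
0&\mbox{ otherwise}.
\end{array}\right.
\]
\end{corollary}
\begin{proof}
\emph{(First step)} We prove that $\rho_*\CH_s(X_K)=0$ when $X(K)\neq\varnothing$ and $0<s\leq j$. With coefficients in $\Z/2$, the motive $(X_K,\rho)$ is the sum of the motive of the point and of a motive $M$, which over an algebraic closure is a sum of Tate motives $\Z/2(i)$ with $i>j$. By \cite[Theorem~1.1]{Kar10}, each indecomposable summand of the motive of a smooth quadric is of the form $U(i)$, where $U$ is a summand of the motive of a smooth projective variety and $\Ch_0(\overline{U})\neq0$. For the summands of $M$ we must have $i>j$, so that $\Ch_s(M)=0$. Thus $\rho_*\CH_s(X_K)$ is divisible by two. It is also killed by a power of two, by a transfer argument. Hence it vanishes.

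\emph{(Second step)} We prove that $\rho_*\CH_j(X)\to\CC_j(X)$ is bijective. By \eqref{eq:twomaps}, we have in $\CC_j(X)$
\begin{equation}
\label{eq:rho}
\rho_*(x)=p_{2*}(p_1^*x\cdot\rho)=p_{1*}(p_1^*x\cdot\rho)=x.
\end{equation}
By Proposition~\ref{prop:lines}, it therefore suffices to show that $\rho_*$ kills the classes swept out by lines. These are sums of classes $p_{2*}z$, with $z\in\CH_j(B\times X)$ and $B\subset G$ an integral closed subvariety of dimension smaller than $j$. We argue by induction on $\dim B$. Let $z'$ be the result of applying $\rho$ to the second factor of $z$. By the first step, $z'$ vanishes over the generic point of $B$, so it is supported over a proper closed subset. By induction $\rho_*p_{2*}z'=0$. As $\rho$ is idempotent, $\rho_*p_{2*}z=\rho_*p_{2*}z'=0$.

\emph{(Third step)} If $j+1$ is a power of two, we conclude with Proposition~\ref{prop:eta}. Otherwise we must show that $e_j=0$ in $\CC_j(X)$. By \eqref{eq:rho} and Theorem~\ref{th:formula}, it suffices to check that $\sigma_j(\rho_*e_j)=0$. Let $h_1,h_2$ be the two hyperplane classes on $X\times X$. Then $\sigma_j(\rho_*e_j)$ is the image under $\deg/2$ of the zero-dimensional component of
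\[
h_1^{d-j}\cdot(1+h_1)^{d-j}(1+h_2)^{j+1}\cdot\Sq(\rho).
\]
In $\CH(\Xb)$ we have $h^{d-j}=2l$, where $l$ is the class of a linear subspace of dimension $j$. So we may compute over an algebraic closure, replacing $h_1^{d-j}$ with $p_1^*l$, and $\deg/2$ with the degree modulo two. By hypothesis, $\rho$ becomes the sum of $[\Xb]\times[\mathrm{pt}]$ and of external products whose first factor has codimension greater than $j$. Those products do not contribute, and we find
\[
\sigma_j(\rho_*e_j)=\deg\big(l\cdot(1+h)^{-j-2}\big)=\binom{-j-2}{j}\mod 2.
\]
As we saw after \eqref{eq:binom}, this is zero when $j+1$ is not a power of two.
\end{proof}

\end{document}
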